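\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Fact}[subsection]{Fact}

\newcommand{\para}[1]{\medskip\refstepcounter{subsection}\noindent\thesubsection.\label{#1}\ }
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kbar}{\overline k}
\newcommand{\ol}{\overline}
\newcommand{\tw}{{}^{\sigma}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[A curve and its generalized Jacobian, without model theory]{Recovering a curve from its abstract generalized Jacobian without model theory}
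\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth proper pointed curve over a field $k$, and let $\mm$ be a modulus whose generalized Jacobian $J_\mm$ has dimension at least $2$. Castle, Dan-Cohen and Hasson proved that the abstract group $J_\mm(\kbar)$, together with its subset $(C\setminus\Supp\mm)(\kbar)$, determines the pointed curve and the modulus up to a twist by an automorphism of $\kbar$. Their proof rests on Zilber's restricted trichotomy. We give a short proof, valid in all characteristics, that uses only classical algebraic geometry. Counting intersection points recovers Zariski closure, closure recovers ramification, and the ramification of one explicit map recovers the field. For $\mm=0$ this is an algebro-geometric proof of Zilber's theorem on abstract Jacobians.
\end{abstract}

\maketitle

\section{Introduction}

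In \cite{Zi} Zilber settled a conjecture of Bogomolov, Korotiaev and Tschinkel \cite{BKT}. He showed that a smooth projective curve of genus at least $2$ over an algebraically closed field is determined, up to a twist, by the abstract group of points of its Jacobian with the curve marked as a subset. In \cite[Conjecture 2.6]{BV} Booher and Voloch proposed an extension to generalized Jacobians, with a view to recovering curves over finite fields from $L$-functions. A corrected form of their conjecture was proved by Castle, Dan-Cohen and Hasson \cite{CDH}. Both proofs obtain the ground field from a deep result of model theory, Zilber's restricted trichotomy. Zilber uses the case due to Rabinovich \cite{Ra}, while \cite{CDH} uses the general theorem of Castle, Hasson and Ye \cite{CHY}, or alternatively the theorem of Hasson and Sustretov \cite{HS} for curves. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} asked for an algebro-geometric proof of Zilber's theorem; see the introduction of \cite{OG} for a recent discussion of that problem.

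This paper gives such a proof, for the full statement of \cite[Theorem 1]{CDH}. Below, $\tw X$ denotes the twist of $X$ by a field isomorphism $\sigma$.

\begin{introtheorem}\label{main}
Let $(C,c)$ and $(C',c')$ be smooth proper geometrically connected pointed curves over a field $k$, with effective divisors $\mm$, $\mm'$ whose supports avoid the base points. Suppose that $J_\mm$ and $J_{\mm'}$ have dimension at least $2$. Embed $U=C\setminus\Supp\mm$ and $U'=C'\setminus\Supp\mm'$ in them using the base points, and let
\[
\psi\colon J_\mm(\kbar)\to J_{\mm'}(\kbar)
\]
be an isomorphism of abstract groups.
\begin{enumerate}
\item If $\psi(U(\kbar))=U'(\kbar)$, then there are an automorphism $\sigma$ of $\kbar$ and an isomorphism of pointed $\kbar$-curves $\alpha\colon\tw C_{\kbar}\to C'_{\kbar}$ such that $\alpha^*\mm'=\tw\mm$ and $\psi=\alpha_*\circ\sigma$.
\item If $k=\FF_q$ and $\psi(U(\FF_{q^m}))=U'(\FF_{q^m})$ for all $m$, then moreover $\tw C$ is a Frobenius twist of $C$ over $\FF_q$, and $\alpha$ is defined over $\FF_q$.
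\end{enumerate}
\end{introtheorem}

The two parts are proved as Theorem \ref{closedfields} and Proposition \ref{descent}. The former allows the two curves to lie over different algebraically closed fields. For the consequences concerning $L$-functions, see \cite[\S4]{CDH}.

The proof has a topological part (Section 2) and an algebraic part (Section 3). We use $\psi$ to regard the two Jacobians as one group with two Zariski topologies. Section 2 shows that a subset of $U^n$ which is constructible in both topologies has the same closure in both. A point missing from a curve makes certain intersection numbers drop. Other points can imitate this behaviour, but their number is at most a constant times the number of components of the curve. If the two closures differed, then passing to a cover of large degree would produce too many imitators. Section 3 reads off addition and multiplication from a $3\times3$ determinant, and then deduces that $\psi$ is algebraic up to a twist.

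Several ingredients come from earlier work. Detecting tangency or missing points by a drop in the number of intersection points is a standard device in proofs of the trichotomy \cite{Ra,HS,EHP}, and the reduction of tangency to closure is due to Castle \cite{Ca}. By itself such a count only confines the missing points to a small set, and the model-theoretic proofs go on to build the field with the group configuration theorem. What appears to be new here is the covering argument of Proposition \ref{curves}. It determines the closure exactly, so that no group has to be constructed. The limit set used at punctures in Lemma \ref{count} is an algebraic form of the subgroup of Peterzil and Steinhorn \cite{PS}. The determinant is the classical condition for a quadrangular set, as in von Staudt's construction of the field. The use of trivial stabilizers in Lemma \ref{graph} is modelled on \cite[Lemma 4.3]{Zi} and \cite[Lemmas 2.8 and 2.10]{CDH}. The recovery of the modulus follows \cite[Proposition 3.5]{CDH}, and the descent to $\FF_q$ shortens an argument of Booher \cite[Lemma 3.10]{CDH}. No result of these papers is used.

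\section{Zariski closure}

\para{setup}
Varieties over an algebraically closed field are identified with their sets of points, and a bar denotes Zariski closure. A property holds for \emph{general} points if it holds on a dense open set. Occasionally we use \emph{generic} points in the sense of Weil, which have coordinates in an extension field.

Let $(C,c)$ be a smooth proper connected pointed curve over an algebraically closed field $K$, with a modulus $\mm$ avoiding $c$. Put $U=C\setminus\Supp\mm$ and $J=J_\mm$, and assume that $\pi=\dim J\ge2$. We need only the following standard properties of $J$; see \cite[Chapter V]{Se}, and \cite[\S8]{AK} for the immersion.

\begin{Fact}\label{jac}
The group $J$ is a connected commutative algebraic group, an extension of the Jacobian of $C$ by a connected linear group. Its points are the divisors of degree $0$ on $U$, modulo divisors of functions congruent to $1$ modulo $\mm$. The map $p\mapsto[p-c]$ is a locally closed immersion $U\to J$, and addition induces a birational morphism $\Sym^\pi U\to J$.
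\end{Fact}

We regard $U$ as a subset of $J$. By birationality there is a dense open set $O\subset J$ over which the sum map $\Sigma\colon U^\pi\to J$ is finite \'etale, each fibre consisting of the orderings of $\pi$ distinct points. Let
\[
\Theta=U+\dots+U\qquad(\pi-1\text{ summands}).
\]
Let $T$ be the tangent space of $J$ at $0$, and identify all tangent spaces of $J^n$ with $T^n$ by translation. For $p\in U$, let $\gamma(p)\in T$ be a nonzero tangent vector to $U$ at $p$. Then $\Sigma$ is \'etale at $(p_1,\dots,p_\pi)$ exactly when the $\gamma(p_i)$ form a basis of $T$. In particular, they do so for general $p_i$.

\para{two}
Let $(C',c',\mm')$ be a second such triple, over an algebraically closed field $K'$, and let $\psi\colon J\to J'$ be an isomorphism of abstract groups with $\psi(U)=U'$. In this section we identify $J$ with $J'$ by $\psi$. We thus have one group $J$ and one subset $U$, carrying a \emph{first} and a \emph{second} algebraic structure.

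A subset of $J^n$ is \emph{common} if it is constructible for both structures. Finite sets and $U^n$ are common. By Chevalley's theorem, common sets are stable under Boolean operations and products, and under images and preimages by maps $z\mapsto Az+b$ with $A$ an integer matrix. The goal of the section is the following.

\begin{Theorem}\label{closure}
A common subset of $U^n$ has the same closure in $U^n$ for the two structures.
\end{Theorem}

The case $n=1$ is trivial, so we assume $n\ge2$.

\begin{Lemma}\label{dense}
A subset of $U^d$ that is dense and open for one structure is dense for the other. Consequently, a common subset of $U^d$ has the same dimension for both structures, and $\pi$ is the same for both.
\end{Lemma}

\begin{proof}
For $d=1$ the set is cofinite. For $d>1$, its fibre over all but finitely many $p\in U$ is dense and open in $U^{d-1}$. By induction, its closure for the other structure contains infinitely many sets $\{p\}\times U^{d-1}$, and so is $U^d$.

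It follows that a common subset of $U^d$ is dense for one structure if and only if it is dense for the other. Its dimension is the largest $e$ for which some coordinate projection to $U^e$ has dense image. Finally, $\pi$ is the largest $d$ for which the points lying in finite fibres of the sum map $U^d\to J$ form a dense set, and that set is common.
\end{proof}

\para{one}
The next three lemmas concern a single algebraic structure. We first construct the hypersurface that will be used to count intersections.

\begin{Lemma}\label{stab}\leavevmode
\begin{enumerate}
\item No nonzero translation of $J$ preserves $\ol\Theta$ or $\ol U$.
\item Let $b\in J(K)$. Suppose that $y$ is generic in $U$ over $K$, that $y'$ is a point of $U$ over an extension field, and that $D$ is generic in $\Theta$ over $K(y,y')$. If $D+y+b\in\Theta+y'$, then $b=0$ and $y'=y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
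(1) A translation preserving $\ol U$ preserves $\ol\Theta$, so suppose that $\ol\Theta+b=\ol\Theta$. Take $z=p_1+\dots+p_\pi$ with the $p_i$ general. Then $z+b\in O$, and $z+b\in p_i+\Theta$ for each $i$. So each $p_i$ occurs in the unique expression of $z+b$ as a sum of $\pi$ points. Hence $z+b=z$.

(2) Applying (1) to $\Theta$, over an algebraic closure of $K(y,y')$, gives $y+b=y'$. Applying (1) to $U$ then gives $b=0$.
\end{proof}

Put $G=J^n$, and define
\[
W=\bigl\{(D_1+y_1,\ \dots,\ D_{n-1}+y_{n-1},\ D_n+y_1+\dots+y_{n-1}) : D_i\in\Theta,\ y_i\in U\bigr\}\subset G.
\]
This is the image of $U^{n\pi-1}$ under a generically finite map given by an integer matrix. So $W$ is common, and $\ol W$ is an irreducible hypersurface.

\begin{Lemma}\label{W}\leavevmode
\begin{enumerate}
\item No nonzero translation of $G$ preserves $\ol W$.
\item No nonzero $v\in T^n$ is tangent to $W$ at general points.
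\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $b=(b_1,\dots,b_n)$ preserves $\ol W$. Take independent generic $D_i$ and $y_i$. Then there are $D'_i\in\Theta$ and $y'_i\in U$ with
\[
D_i+y_i+b_i=D'_i+y'_i\quad(i<n),\qquad D_n+\textstyle\sum y_i+b_n=D'_n+\sum y'_i.
\]
Since $D_i+y_i+b_i$ is generic in $J$, the point $y'_i$ is algebraic over $K(D_i,y_i)$. So $D_n$ is generic over all the $y_i$ and $y'_i$, and Lemma \ref{stab}(1) gives $\sum y_i+b_n=\sum y'_i$. This equation shows that $y'_i$ is also algebraic over the field generated by all the $y_j$ and the $D_j$ with $j\ne i$. Hence $D_i$ is generic over $K(y_i,y'_i)$. Lemma \ref{stab}(2) gives $b_i=0$ and $y'_i=y_i$ for $i<n$, and then $b_n=0$.

(2) Write a general $D_i$ as a sum of $\pi-1$ points $p$, and let $\omega_i$ be a nonzero linear form on $T$ killing the corresponding vectors $\gamma(p)$. Differentiating the parametrization shows that the tangent hyperplane at a general point of $W$ is
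\[
\omega_n(v_n)=\sum_{i<n}\omega_n(\gamma(y_i))\,\frac{\omega_i(v_i)}{\omega_i(\gamma(y_i))}.
\]
Note that only the zero vector is killed by $\omega_i$ for general $D_i$. Indeed, $\gamma(p_1),\dots,\gamma(p_\pi)$ is a basis for general $p_j$, and its coordinate hyperplanes meet in $0$.

Suppose that a fixed $v$ satisfies the equation for general $D_i$ and $y_i$. For $i<n$, the ratio $\lambda=\omega_i(v_i)/\omega_i(\gamma(y_i))$ is then independent of $D_i$, so $v_i=\lambda\gamma(y_i)$. As $y_i$ is general and $\pi\ge2$, this forces $v_i=0$. Then $\omega_n(v_n)=0$ for general $D_n$, so $v_n=0$.
\end{proof}

The translates of $W$ through a point $w$ are the sets $w-u+W$ with $u\in W$. Lemma \ref{W}(1) has the following consequence.
\begin{equation}\tag{$*$}
\text{If $z\ne w$, then $z\notin w-u+\ol W$ for general $u\in W$.}
\end{equation}

\begin{Definition}\label{deficient}
Let $Z\subset G$ be constructible of dimension at most $1$. Put $N_Z(a)=\#\bigl(Z\cap(a+W)\bigr)$, and let $N_Z$ be the value of this constructible function at general $a\in G$. A point $w\in G$ is \emph{deficient} for $Z$ if $N_Z(w-u)<N_Z$ for general $u\in W$.
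\end{Definition}

\begin{Lemma}\label{count}
Let $Z$ be as above, and let $r$ be the number of one-dimensional components of $\ol Z$.
\begin{enumerate}
\item Every point of $\ol Z\setminus Z$ is deficient.
\item At most $\kappa r$ deficient points lie outside $\ol Z$, where $\kappa$ depends only on $G$ and $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z_1$ be the union of the one-dimensional components of $\ol Z$, and put $\delta=\dim G$.

(1) Consider the map $Z_1\times\ol W\to G$, $(z,u)\mapsto z-u$. Its fibre over $a$ is $Z_1\cap(a+\ol W)$, and its general fibre has $N_Z$ points. The source has pure dimension $\delta$ and the target is smooth, so no finite fibre has more than $N_Z$ points. (Zariski's main theorem reduces this to the classical case of a finite cover of a normal variety.)

Let $w\in\ol Z\setminus Z$, and let $a=w-u$ with $u\in W$ general. By $(*)$, the hypersurface $a+\ol W$ contains no component of $\ol Z$. So the fibre over $a$ is finite and contains $Z\cap(a+W)$. It also contains $w$. Hence $N_Z(a)<N_Z$.

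(2) Choose smooth dense open sets $Z^\circ\subset Z_1$ and $W^\circ\subset\ol W$ contained in $Z$ and $W$ respectively. For nonzero $v\in T^n$, let $W_v$ consist of $\ol W\setminus W^\circ$ and the points of $W^\circ$ at which $v$ is tangent. By Lemma \ref{W}(2), these closed sets have dimension at most $\delta-2$. They form an algebraic family, so each has at most $\kappa$ irreducible components for some constant $\kappa$.

Let $v(z)$ be a nonzero tangent vector to $Z^\circ$ at $z$. Let $\widehat Z$ be the smooth completion of $Z^\circ$, and let $X\subset\widehat Z\times G$ be the closure of
\[
\{(z,a): z\in Z^\circ,\ z-a\in\ol W\}.
\]
Consider the following finitely many closed subsets of $G$, all of dimension less than $\delta$:
\begin{enumerate}
\item[(i)] the closure of $\{z-u: z\in Z^\circ,\ u\in W_{v(z)}\}$;
\item[(ii)] the sets $z-\ol W$, for $z\in Z\setminus Z^\circ$;
\item[(iii)] the fibres $X_\zeta$ of $X$ over the points $\zeta\in\widehat Z\setminus Z^\circ$.
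\end{enumerate}
Over the complement of their union, $X\to G$ is proper and \'etale with fibres $Z\cap(a+W)$. So $N_Z(a)=N_Z$ there. Thus, if $w$ is deficient, the hypersurface $w-\ol W$ is a component of one of these sets. By Lemma \ref{W}(1), this hypersurface determines $w$.

The set (i) has at most $\kappa r$ components of dimension $\delta-1$, so it accounts for at most $\kappa r$ points $w$. The sets (ii) account only for points of $Z$. It remains to show that $w-\ol W\subset X_\zeta$ implies $w\in\ol Z$.

Let $\Delta\subset\widehat Z\times\widehat Z\times G$ be the closure of the graph of the map $(z,z')\mapsto z'-z$ on $Z^\circ\times Z^\circ$. Let $M\subset G$ be its fibre over $(\zeta,\zeta)$; it contains $0$. We claim that
\[
X_\zeta+M\subset X_\zeta.
\]
Consider the variety of quadruples $(z,z',b,a)$ with $(z,z',b)\in\Delta$ and $(z,a)\in X$. Since $X$ is flat over the smooth curve $\widehat Z$, the projection of this variety to $\Delta$ is open. So the quadruples with $z,z'\in Z^\circ$ are dense. These satisfy $(z',a+b)\in X$, hence all the quadruples do. Taking $z=z'=\zeta$ proves the claim.

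Now suppose that $w-\ol W\subset X_\zeta$. The hypersurfaces $w+b-\ol W$, for $b\in M$, are distinct components of $X_\zeta$, so $M$ is finite. By Zariski's main theorem, the birational map $\Delta\to\widehat Z\times\widehat Z$ is an open immersion near $(\zeta,\zeta,0)$. In other words, $z'-z$ is regular near $(\zeta,\zeta)$. Fixing a general $z$, we see that the inclusion $Z^\circ\to G$ extends over $\zeta$, with some value $z_0\in\ol Z$. Then $X_\zeta=z_0-\ol W$, and so $w=z_0$.
\end{proof}

\para{both}
We return to the two structures. Let $Z\subset G$ be common and of dimension at most $1$ for both. The function $N_Z(a)$ is defined set-theoretically, so its level sets are common. Pull them back along the parametrizations $U^{n\pi}\to G$ and $U^{n\pi-1}\to w-W$. Lemma \ref{dense} then shows that the number $N_Z$ and the set of deficient points do not depend on the structure. By Lemma \ref{count}, at most $\kappa r$ points lie in the first closure of $Z$ but not in the second, where $\kappa$ and $r$ are computed in the second structure. We now improve this bound to zero.

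\begin{Proposition}\label{curves}
Theorem \ref{closure} holds for sets of dimension at most $1$.
\end{Proposition}

\begin{proof}
Let $Z\subset U^n$ be such a set. Suppose that $w\in U^n$ lies in its first closure but not in its second. For arbitrarily large $d$ we shall find a subset $\widetilde U\subset J$ and a map $h\colon\widetilde U\to U$ with the following properties, where $h$ also denotes the coordinatewise map $\widetilde U^n\to U^n$.
\begin{enumerate}
\item[(a)] For the second structure, $\widetilde U$ is an irreducible locally closed curve and $h$ is a morphism whose fibres have at most $d$ points.
\item[(b)] The set $\widetilde Z=h^{-1}(Z)$ is common and of dimension at most $1$ for both structures. The point $w$ has $d^n$ preimages, all in the first closure of $\widetilde Z$.
\end{enumerate}

Granting this, we work in the second structure. By continuity, no preimage of $w$ lies in the closure of $\widetilde Z$. On each one-dimensional component $Y$ of $Z$ some coordinate $Y\to U$ is nonconstant; say its fibres have at most $e_Y$ points. Since $\widetilde U$ is irreducible, $Y\times_U\widetilde U$ has at most $e_Y$ one-dimensional components. The set $h^{-1}(Y)$ maps to $Y\times_U\widetilde U$ with fibres of at most $d^{n-1}$ points. So $\widetilde Z$ has at most $ed^{n-1}$ one-dimensional components, where $e=\sum e_Y$. Paragraph \ref{both} now gives
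\[
d^n\le\kappa e\,d^{n-1},
\]
which is false for large $d$. It remains to construct $h$.

\emph{Case 1: $C'$ has positive genus.} Let $m$ be a large integer invertible in both $K$ and $K'$. Take $\widetilde U=\{z\in J:mz\in U\}$ and $h(z)=mz$. Put $d=\#J[m]$. Then $d\ge m^2$, because $J[m]$ maps onto the $m$-torsion of the Jacobian of $C'$. Multiplication by $m$ is finite \'etale for both structures, which gives (b).

For (a) we must check irreducibility. Let $A\subset J[m]$ be the stabilizer of a component of $\widetilde U$. The quotient of that component by $A$ is a section $s$ over $U$ of the isogeny $J/A\to J$ induced by $m$. The symmetric map $(p_i)\mapsto\sum s(p_i)$ on $U^\pi$ is then a rational section of this isogeny over $J$, by Fact \ref{jac}. Since $J/A$ is irreducible, the isogeny has degree $1$. So $A=J[m]$, and $\widetilde U$ is irreducible.

\emph{Case 2: $C'=\PP^1$.} Choose a coordinate $t$ on $C'$ with $c'=\infty$, and let $\mu(t)$ be the monic polynomial with divisor of zeros $\mm'$. Then $J=(K'[t]/\mu)^\times/K'^\times$ and $\deg\mu=\pi+1$. A point $p\ne\infty$ of $U$ is the class of $t-p$. Each element of $J$ is represented by a polynomial of degree at most $\pi$, unique up to a scalar. Its roots, padded with $\infty$, are the $\pi$ points of $U$ that sum to that element.

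Let $a=p_1+\dots+p_\pi$ with $p_i\in U\setminus\{\infty\}$, and put $P=\prod(t-p_i)$. For $x\in U$, the element $x+a$ is represented by $(t-x)P-\mu$, or by $P$ if $x=\infty$. So the rational function
\[
h_a=(tP-\mu)/P,
\]
which has degree $\pi$, satisfies $h_a^{-1}(U)\subset U$. Moreover, for $x,y\in U$,
\[
h_a(y)=x\iff x+a\in y+\Theta.
\]
The right side is a common condition. Thus $h_a^{-1}(Z)$ is common, and it has dimension at most $1$ for both structures by Lemma \ref{dense}.

Now use the first structure. Let $F$ be a finite subset of the closure of $Z$ in $U^n$. Choose the $p_i$ so that $x+a\in O$ for every coordinate $x$ of every point of $F$. The projection
\[
\{(x,u)\in U\times U^\pi:\Sigma(u)=x+a\}\to U
\]
is finite \'etale near these coordinates. So its $n$-th power is open near the points over $F$. It follows that every point of $F$ has $\pi^n$ preimages under $h_a$, and that all of them lie in the closure of $h_a^{-1}(Z)$.

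Start with $F=\{w\}$ and repeat this step $l$ times, each time replacing $Z$ and $F$ by their preimages. The composite $h=h_{a_1}\circ\dots\circ h_{a_l}$, on $\widetilde U=h^{-1}(U)$, satisfies (a) and (b) with $d=\pi^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Closures of subsets of $U^n$ are taken in $U^n$. For a common set $Z$ of dimension at most $d$, let $Z^{[d]}$ be the union of the $d$-dimensional components of $\ol Z$. It suffices to show that $Z^{[d]}$ does not depend on the structure. Indeed, $Z\setminus Z^{[d]}$ is then common and of dimension less than $d$, and we conclude by induction on $d$.

For $d=1$, we have $w\in Z^{[1]}$ if and only if $w\in\ol{Z\setminus\{w\}}$, so Proposition \ref{curves} applies. Let $d\ge2$ and $w\in U^n$. Put $H=w-u+W$, where $u\in W$ is general for both structures; such a $u$ exists by Lemma \ref{dense}. For either structure, $H$ agrees with $\ol H$ near $w$. By $(*)$, $\ol H$ contains no positive-dimensional component of $\ol Z$ or of the closure of $\ol Z\setminus Z$. Hence the common set $Z\cap H$ has dimension at most $d-1$. We claim that
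\[
w\in Z^{[d]}\iff w\in(Z\cap H)^{[d-1]}.
\]
If $w\in Z^{[d]}$, a component of $Z^{[d]}\cap\ol H$ through $w$ has dimension $d-1$. It is not contained in the closure of $\ol Z\setminus Z$, since it would then be a component of that set. So its general point lies in $Z\cap H$. Conversely, an irreducible $(d-1)$-dimensional subvariety of $\ol Z\cap\ol H$ is not a component of $\ol Z$, and so lies in $Z^{[d]}$. This proves the claim, and induction on $d$ finishes the proof.
\end{proof}

\begin{Corollary}\label{etale}
Let $\Phi\colon U^{r\pi}\to J^r$ be given by an integer matrix, and suppose that it is generically \'etale for both structures. Then it is \'etale at the same points for both.
\end{Corollary}

\begin{proof}
The set $Z=\{(u_1,u_2):u_1\ne u_2,\ \Phi(u_1)=\Phi(u_2)\}$ is common. So it suffices to show that $\Phi$ is \'etale at $u$ if and only if $(u,u)\notin\ol Z$.

Let $X$ be the fibre product of $\Phi$ with itself. If $\Phi$ is \'etale at $u$, the diagonal is open in $X$ near $(u,u)$, so $(u,u)\notin\ol Z$. Conversely, if $(u,u)\notin\ol Z$, then near this point $X$ is supported on the diagonal. It is cut out by $r\pi$ equations in $U^{2r\pi}$, so it is a local complete intersection there. It is generically reduced, since $\Phi$ is generically \'etale, and hence it is reduced. So $X$ equals the diagonal near $(u,u)$ as a scheme, and $d\Phi$ is injective at $u$.
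\end{proof}

\section{Proof of the main theorem}

\subsection*{Summary}
We keep the data of paragraphs \ref{setup} and \ref{two}. There are three steps.
\begin{enumerate}
\item Corollary \ref{etale}, with $r=1$ and $r=3$, yields a field isomorphism and one rational function that $\psi$ respects (Lemma \ref{field}).
\item One such function is enough to make $\psi$ algebraic after a twist (Lemma \ref{graph}).
\item We identify the curves and the moduli (Theorem \ref{closedfields}), and then descend to $\FF_q$ (Proposition \ref{descent}).
\end{enumerate}

\subsection*{Notation and terminology}
Let $\sigma\colon K\to K'$ be a field isomorphism and $X$ a $K$-variety. The twist $\tw X$ is obtained by applying $\sigma$ to the coefficients of the equations of $X$. We also write $\sigma$ for the resulting bijection $X(K)\to\tw X(K')$. The generalized Jacobian of $(\tw C,\tw\mm)$ is $\tw J$. To \emph{twist by $\sigma$} is to replace $(C,c,\mm)$ by its twist and $\psi$ by $\psi\circ\sigma^{-1}$.

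\begin{Lemma}\label{field}
There are a field isomorphism $\sigma\colon K\to K'$ and nonconstant rational functions $x$ on $C$ and $x'$ on $C'$ such that $x'(\psi(p))=\sigma(x(p))$ for all but finitely many $p\in U$.
\end{Lemma}

\begin{proof}
We continue to identify $U$ with $U'$. By Corollary \ref{etale}, $\Sigma$ is \'etale at the same points for both structures. Let $E\in U^{\pi-2}$ consist of the first $\pi-2$ coordinates of such a point. Let $U_0$ be the set of $p\in U$ such that $\Sigma$ is \'etale at $(E,p,q)$ for some $q$.

For the first structure, let $V$ be the quotient of $T$ by the span of the vectors $\gamma(e)$, $e\in E$. It has dimension $2$, and $U_0$ is the cofinite set on which $\gamma(p)$ is nonzero in $V$. So $\gamma$ induces a nonconstant morphism $x\colon U_0\to\PP(V)$. Moreover, $x(p)\neq x(q)$ if and only if $\Sigma$ is \'etale at $(E,p,q)$. The second structure gives a map $x'$ in the same way, with the same fibres. Hence $x'=\sigma\circ x$ for a bijection $\sigma$ between cofinite subsets of the two projective lines. Choose coordinates on these lines so that $\sigma$ is defined at $0,1,\infty$ and fixes them.

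Define $\Phi\colon U^{3\pi}\to J^3$ by sending $E_1,E_2,E_3\in U^{\pi-2}$ and $p_1,p_2,p_3,q_1,q_2,q_3\in U$ to
\[
\bigl(|E_1|+p_1+q_2-q_3,\ \ |E_2|+p_2+q_3-q_1,\ \ |E_3|+p_3+q_1-q_2\bigr),
\]
where $|E_i|$ is the sum of the coordinates of $E_i$. Consider a point with $E_1=E_2=E_3=E$ and all $p_i,q_i\in U_0$. The map $\Phi$ fails to be \'etale there if and only if a nonzero covector kills the image of $d\Phi$. Such a covector is a triple $(\xi_1,\xi_2,\xi_3)$ of linear forms on $V$ with
\[
\xi_i(p_i)=0,\qquad \xi_2(q_1)=\xi_3(q_1),\qquad \xi_3(q_2)=\xi_1(q_2),\qquad \xi_1(q_3)=\xi_2(q_3).
\]
Here we write $p$ for the image of $\gamma(p)$ in $V$. Let $[\,\cdot,\cdot\,]$ be the determinant on $V$, so that $\xi_i=\lambda_i[p_i,\cdot\,]$. The remaining three linear equations in the $\lambda_i$ have a nonzero solution if and only if
\begin{equation}\tag{$**$}
[p_2,q_1]\,[p_3,q_2]\,[p_1,q_3]=[p_3,q_1]\,[p_1,q_2]\,[p_2,q_3].
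\end{equation}
This does not hold identically, so $\Phi$ is generically \'etale for both structures. By Corollary \ref{etale}, condition $(**)$ holds for one structure if and only if it holds for the other.

Let $A\subset K$ be the cofinite set of finite values of $x$. Take $x(p_1)=\infty$, and let $p_2,q_2,p_3,q_3$ have values $a_1,a_2,a_3,a_4\in A$. If $x(q_1)=\infty$, then $(**)$ says $a_1+a_2=a_3+a_4$. If $x(q_1)=0$, it says $a_1a_2=a_3a_4$. So $\sigma$ and $\sigma^{-1}$ preserve both relations.

Every element of $K$ is a difference of two elements of $A$, and similarly in $K'$. By the first relation, the rule $a-b\mapsto\sigma(a)-\sigma(b)$ therefore extends $\sigma$ to a well-defined bijection $K\to K'$. It is additive, since for any $s,t\in K$ there is an $a$ with $a,a+s,a+s+t\in A$. By the second relation, $\sigma(ab)=\sigma(a)\sigma(b)$ whenever $a,b,ab\in A$. Two additive maps that agree on a cofinite subset of $K$ are equal. Applying this first in $b$ and then in $a$ shows that $\sigma$ is multiplicative.
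\end{proof}

\begin{Lemma}\label{graph}
Suppose that $K=K'$, and that $x'\circ\psi=x$ on a cofinite subset $U_0$ of $U$, for nonconstant rational functions $x$ and $x'$. Then the graph $\Gamma\subset J\times J'$ of $\psi$ is Zariski closed.
\end{Lemma}

\begin{proof}
Shrink $O$ so that its points are sums of $\pi$ points of $U_0$. Define a morphism
\[
\nu\colon O\to\Sym^\pi\PP^1,\qquad p_1+\dots+p_\pi\mapsto\{x(p_1),\dots,x(p_\pi)\}.
\]
Define $\nu'$ on $O'\subset J'$ in the same way, using $x'$. Then $\nu(z)=\nu'(z')$ on $\Gamma\cap(O\times O')$, and hence on $\ol\Gamma\cap(O\times O')$. The closure $\ol\Gamma$ is an algebraic subgroup. It maps onto the connected groups $J$ and $J'$, and therefore so does its identity component.

Suppose that $(b,0)\in\ol\Gamma$. For a general point $(z,z')$ of the identity component, both $(z,z')$ and $(z+b,z')$ lie in $\ol\Gamma\cap(O\times O')$. Thus $\nu(z+b)=\nu(z)$ for general $z\in J$. Apply this to $z=D+y$, with $D\in\Theta$ and $y\in U$ independent and generic. We obtain $z+b\in\Theta+y'$ for some $y'\in U$ with $x(y')=x(y)$. This $y'$ is algebraic over $K(y)$, so $b=0$ by Lemma \ref{stab}(2).

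Therefore $\ol\Gamma\to J'$ is injective. As $\Gamma$ already maps onto $J'$, we get $\Gamma=\ol\Gamma$.
\end{proof}

\begin{Theorem}\label{closedfields}
In the setting of paragraph \ref{two}, there are a field isomorphism $\sigma\colon K\to K'$ and an isomorphism of pointed curves $\alpha\colon\tw C\to C'$ such that $\alpha^*\mm'=\tw\mm$ and $\psi=\alpha_*\circ\sigma$.
\end{Theorem}

We construct $\sigma$ and $\alpha$ in paragraph \ref{iso} and compare the moduli in paragraph \ref{moduli}.

\para{iso}
Twist by the isomorphism of Lemma \ref{field}. By Lemma \ref{graph}, $\Gamma$ is now an algebraic group. Its two projections are bijective homomorphisms, and hence homeomorphisms. So the graph $\Gamma_U$ of $\psi|_U$ is an irreducible curve mapping bijectively to $U$ and to $U'$.

Let $Y$ be the smooth complete model of $\Gamma_U$. The maps $Y\to C$ and $Y\to C'$ are generically injective. In characteristic $0$ they are isomorphisms. In positive characteristic, each is a power of the relative Frobenius followed by an isomorphism \cite[Corollary II.2.12]{Si}. In either case they define a bijection $\beta\colon C\to C'$. Its graph is closed and contains a dense open subset of $\Gamma_U$, so $\beta$ extends $\psi|_U$.

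On points, the relative Frobenius is the bijection induced by the Frobenius automorphism of $K'$. After a further twist by an integral power of that automorphism, $\beta$ therefore becomes an isomorphism $\alpha\colon C\to C'$. It carries $U$ onto $U'$, and it carries $c$ to $c'$ because $\psi(0)=0$.

\para{moduli}
Identify $C$ with $C'$ by $\alpha$. The moduli $\mm$ and $\mm'$ then have the same support $S$. Since $\psi$ is a group isomorphism that is the identity on $U$, a divisor of degree $0$ on $U$ is trivial in $J_\mm$ if and only if it is trivial in $J_{\mm'}$.

If $S$ is empty, then $\mm=\mm'=0$. Otherwise, use weak approximation to choose a rational function $f$ with $\ord_s(f-1)=\ord_s\mm$ for every $s\in S$. The divisor of $f$ is trivial in $J_\mm$. So it is also the divisor of a function $f'\equiv1\pmod{\mm'}$. The ratio $f'/f$ is constant and takes the value $1$ on $S$. Thus $f\equiv1\pmod{\mm'}$, which means that $\mm\ge\mm'$. By symmetry, $\mm=\mm'$.

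Finally, $\psi=\alpha_*$, because the two homomorphisms agree on the generating set $U$. Undoing the twists proves Theorem \ref{closedfields}, and with it Theorem \ref{main}(1). \qed

\begin{Proposition}\label{descent}
Under the hypotheses of Theorem \ref{main}(2), the curve $\tw C$ is a Frobenius twist of $C$ over $\FF_q$, and $\alpha$ is defined over $\FF_q$.
\end{Proposition}

\begin{proof}
The hypotheses imply $\psi(U(\ol\FF_q))=U'(\ol\FF_q)$, so Theorem \ref{closedfields} provides $\sigma$ and $\alpha$. The automorphism $\sigma$ preserves every finite subfield and acts on $\FF_q$ as a power of Frobenius. This gives the first assertion. It also shows that $\alpha$ maps $\tw U(\FF_{q^m})$ into $U'(\FF_{q^m})$ for every $m$.

Let $\phi$ be the $q$-th power automorphism of $\ol\FF_q$, and choose $s$ such that $\alpha$ is defined over $\FF_{q^s}$. For $m\equiv1\pmod s$, the conjugate morphism ${}^\phi\alpha$ equals ${}^{\phi^m}\alpha$, which acts on points as $\phi^m\circ\alpha\circ\phi^{-m}$. It therefore agrees with $\alpha$ on $\tw U(\FF_{q^m})$. By the Hasse--Weil bound, the size of this set tends to infinity with $m$. Hence ${}^\phi\alpha=\alpha$, and $\alpha$ descends to $\FF_q$. The equality $\alpha^*\mm'=\tw\mm$ holds over $\FF_q$ because it holds over $\ol\FF_q$.
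\end{proof}

\end{document}
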